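\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{proofoverview}{Proof Overview}

\newcommand{\et}{\textup{\'et}}
\newcommand{\fbar}{\bar f}
\newcommand{\gbar}{\bar g}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator*{\colim}{colim}

\title{\Large Nonabelian basechange by dimension shifting}
\author{Claude}
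\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of the smooth basechange theorem for étale
sheaves of spaces, due to Haine, Holzschuh, and Wolf. We derive it from the
basechange theorem of SGA~4 by one induction on the truncation degree. The
inductive step maps an $n$-gerbe to its Godement sheaf. That sheaf is an
Eilenberg--MacLane object, and the fibers of the map are $(n-1)$-truncated.
This replaces both Giraud's basechange theorem for stacks and the
cohomological classification of higher gerbes. The same induction proves
nonabelian proper basechange.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this note is to show that basechange for étale sheaves of
spaces follows from the classical theorems by dimension shifting, that is, by
mapping a sheaf to a flasque one and inducting on the fibers.

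\subsection{The nonabelian smooth basechange theorem}

Call a morphism $X\to Z$ \emph{prosmooth} if $X$ is the limit of a cofiltered
system of smooth $Z$-schemes whose transition maps are affine. We prove the
following theorem of Haine, Holzschuh, and Wolf \cite[\S0.1]{HHW}, with their
hypotheses and their notion of torsion sheaf (Definition~\ref{def:torsion}).

\begin{theorem}[nonabelian smooth basechange; Corollary~\ref{cor:smooth}]
\label{thm:main}
Suppose that
\begin{equation}\label{sq:main}
\begin{tikzcd}
W \arrow[r,"\fbar"] \arrow[d,"\gbar"'] & Y \arrow[d,"g"] \\
X \arrow[r,"f"'] & Z
\end{tikzcd}
\end{equation}
is a cartesian square of qcqs schemes with $f$ prosmooth, and let $\Sigma$
consist of the primes invertible on $Z$. If $F$ is a $\Sigma$-torsion étale
sheaf of spaces on $Y$, then the exchange map
\[
\Ex_F\colon f^*g_*F\longrightarrow \gbar_*\fbar^*F
\]
is an equivalence.
\end{theorem}

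A Postnikov induction reduces the theorem to \emph{$n$-gerbes}: truncated
sheaves whose stalks are Eilenberg--MacLane spaces of degree $n$. The
difficulty is that a gerbe need not have a global section, so it need not be of
the form $\K(A,n)$, and the classical theorem does not apply to it.

The proof in \cite{HHW} first passes to strict localizations and then meets
this difficulty in two ways. For $n=1$ it invokes Giraud's smooth basechange
theorem for stacks \cite[Chapitre VII, Théorème 2.1.2]{Giraud}. For $n\geq2$ it
attaches a band $A$ to the gerbe, proves that $A$ is torsion, and uses Lurie's
classification of gerbes banded by $A$ in terms of $\mathrm H^{n+1}(-;A)$. We
need none of these steps. Our only geometric input is the theorem of SGA~4 for
sheaves of sets, groups, and abelian groups.

\begin{proofoverview}
Map an $n$-gerbe $F$ to its Godement sheaf
\[
u\colon F\longrightarrow G=\prod_y y_*y^*F ,
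\]
where $y$ runs over geometric points of $Y$. A choice of one point in each
stalk of $F$ is a global section of $G$. So $G$ is an Eilenberg--MacLane
object, to which the classical theorem does apply. On stalks $u$ has a
retraction, hence is injective on $\pi_n$. Its fibers are therefore
$(n-1)$-truncated, and they satisfy basechange by induction. Basechange for $G$
and for the fibers gives basechange for $F$.

One precaution is needed, because an infinite product of torsion groups need
not be torsion. We run the induction with a uniform bound on the homotopy
groups. Every constructible sheaf has such a bound, and the theorem follows by
taking filtered colimits.
\end{proofoverview}

\subsection{Relation to earlier work}

The sheaf $G$ is the first term of Godement's resolution \cite{Godement}, and
proving basechange by effacement is a method of \cite[Exposé XII, \S6]{SGA4}.
The closest precedent for our argument is the appendix \emph{Sorites
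champêtres} in Laszlo and Moreau's account of Gabber's rigidity theorem
\cite{LM}. There an effacement lemma for ind-finite $1$-gerbes, modelled on the
Godement resolution, reduces statements about stacks to statements about
torsors. The idea of our step $n=1$ is thus not new. Nor is the comparison of
fibers along a Postnikov truncation, which is used by Chough \cite{Chough} and
in \cite[\S2.3]{HHW}. Holzschuh, Schmidt, and Stix \cite{HSS} also compare
fibers, in order to express basechange for twisted Eilenberg--MacLane sheaves
in classical terms. No twisted objects occur below.

What we add is the use of effacement in every degree, which removes the need
for a theory of gerbes, together with a boundedness condition that allows the
plain Godement product to be used.

\subsection*{Linear overview}

Section~\ref{sec:background} fixes notation and states the standard facts that
we use. Section~\ref{sec:proof} contains the proof.

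\section{Background}\label{sec:background}

We collect conventions on sheaves of spaces in \S\ref{subsec:sheaves} and
state the classical basechange theorems in \S\ref{subsec:classical}.

\subsection{Étale sheaves of spaces}\label{subsec:sheaves}

Throughout, $\Sigma$ is a set of primes, and \emph{sheaf} means étale sheaf of
spaces unless we specify otherwise. A \emph{$\Sigma$-number} is a positive
integer all of whose prime factors lie in $\Sigma$. A group is
\emph{ind-$\Sigma$} if each of its finitely generated subgroups is finite, of
order a $\Sigma$-number.

\begin{definition}[{\cite[\S1.1]{HHW}}]\label{def:torsion}
A space is \emph{$\Sigma$-finite} if it is truncated, has finitely many
components, and each of its homotopy groups is finite of order a
$\Sigma$-number. A sheaf on a qcqs scheme is \emph{$\Sigma$-torsion
constructible} if it is locally constant with $\Sigma$-finite values on each
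stratum of some finite stratification by qcqs locally closed subschemes. A
\emph{$\Sigma$-torsion} sheaf is a truncated sheaf that is a filtered colimit
of $\Sigma$-torsion constructible sheaves.
\end{definition}

By quasicompactness, the stalks of a $\Sigma$-torsion constructible sheaf form
finitely many equivalence classes of $\Sigma$-finite spaces. This is all that
we use about constructibility.

\begin{recollection}[stalks]\label{rec:stalks}
Pullbacks and pushforwards of sheaves preserve finite limits, hence
$n$-truncated objects. Pullbacks, and in particular stalks, also commute with
colimits and with the truncations $\tau_{\leq n}$. A map of truncated sheaves
is an equivalence if it is one on all geometric stalks
(\cite[Exposé VIII, 3.5]{SGA4} and \cite[Lemma 6.5.2.9]{HTT}). Applying this to
the diagonal $F\to F^{S^{n+1}}$ shows that a truncated sheaf $F$ with
$n$-truncated stalks is $n$-truncated.
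\end{recollection}

\begin{recollection}[{Eilenberg--MacLane objects \cite[\S7.2.2]{HTT}}]
\label{rec:EM}
Let $n\geq1$. A pointed, $n$-truncated, $(n-1)$-connected sheaf $G$ is the
Eilenberg--MacLane object $\K(A,n)$ of the sheaf of groups $A=\Omega^nG$, which
is abelian if $n\geq2$. The formation of $\K(A,n)$ commutes with pullback. For
a morphism of schemes $g$, the homotopy sheaves of the pushforward at its base
point are
\[
\pi_i\bigl(g_*\K(A,n)\bigr)\cong \R^{n-i}g_*A \qquad (0\leq i\leq n).
\]
For $n=1$, the pointed sheaf $\R^1g_*A$ is defined using torsors.
\end{recollection}

\begin{recollection}[filtered colimits]\label{rec:colimits}
Fix $n\geq0$. Pushforward along a morphism of qcqs schemes preserves filtered
colimits of $n$-truncated sheaves; see \cite[Proposition A.2.3.1]{SAG}. Indeed,
one may work on the site of qcqs étale schemes with finite coverings. There the
sheaf condition for an $n$-truncated presheaf involves only finite limits, so
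these colimits are computed sectionwise.
\end{recollection}

\subsection{Classical basechange}\label{subsec:classical}

\begin{notation}
A \emph{square} is a commutative square \eqref{sq:main} of qcqs schemes. A
sheaf $F$ on $Y$ \emph{satisfies basechange} if $\Ex_F$ is an equivalence.

Let $U$ be a qcqs étale $Z$-scheme. Applying $(-)_U=(-)\times_ZU$ gives another
square, whose maps we denote by the same letters. Its exchange map for
$F|_{Y_U}$ is the restriction of $\Ex_F$ to $X_U$. For a sheaf on $Y_U$,
basechange always refers to this square.
\end{notation}

\begin{definition}\label{def:classical}
A square satisfies \emph{classical $\Sigma$-basechange} if, for each qcqs étale
$Z$-scheme $U$, the basechange map
\[
f^*\R^jg_*A\longrightarrow \R^j\gbar_*\fbar^*A
\]
is an isomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is a sheaf of sets on $Y_U$, and $j=0$.
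\item[(b)] $A$ is a sheaf of groups on $Y_U$ with ind-$\Sigma$ stalks, and
$j=1$.
\item[(c)] $A$ is a sheaf of abelian groups on $Y_U$ with ind-$\Sigma$ stalks,
and $j\geq1$.
\end{enumerate}
This property is inherited by the square over each such $U$.
\end{definition}

\begin{theorem}[SGA 4]\label{thm:classical}
A cartesian square satisfies classical $\Sigma$-basechange in either of the
following situations:
\begin{enumerate}
\item[(1)] $f$ is prosmooth and the primes in $\Sigma$ are invertible on $Z$
\cite[Exposé XVI, 1.1 and 1.2]{SGA4}.
\item[(2)] $g$ is proper \cite[Exposé XII, 5.1]{SGA4}.
\end{enumerate}
\end{theorem}

The reference for (1) treats smooth $f$, and the usual limit argument extends
it to $X=\lim X_\alpha$. Namely, at a geometric point $x$ over $z$, the stalk
of the basechange map is
\[
\mathrm H^j(Y\times_ZZ_{(z)};A)\longrightarrow
\mathrm H^j(Y\times_ZX_{(x)};A)
=\colim_\alpha \mathrm H^j(Y\times_ZX_{\alpha,(x)};A),
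\]
where the subscripts in parentheses denote strict localizations
\cite[Exposé VII, \S5 and Exposé VIII, \S5]{SGA4}. By the smooth case, this is
a filtered colimit of bijections.

\section{From Godement sheaves to torsion sheaves}\label{sec:proof}

In this section we show that classical $\Sigma$-basechange implies basechange
for all $\Sigma$-torsion sheaves (Theorem~\ref{thm:criterion}). We explain how
to check basechange on fibers in \S\ref{subsec:fibers}, and study the Godement
sheaf of a gerbe in \S\ref{subsec:godement}. The induction and its consequences
are in \S\ref{subsec:induction}.

\subsection{Checking basechange on fibers}\label{subsec:fibers}

Let $u\colon F\to G$ be a map of sheaves on $Y$. By a \emph{fiber} of $u$ we
mean a sheaf on $Y_U$ of the form
\[
F_s=F|_{Y_U}\times_{G|_{Y_U}}\ast ,
\]
where $U$ is a qcqs étale $Z$-scheme and $s\colon\ast\to G|_{Y_U}$ is a
section. Each stalk of $F_s$ is a homotopy fiber of a stalk of $u$.

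\begin{lemma}\label{lem:fibers}
Fix a square and a map $u\colon F\to G$ of truncated sheaves on $Y$. If $G$ and
all fibers of $u$ satisfy basechange, then so does $F$.
\end{lemma}

\begin{proof}
Let $x$ be a geometric point of $X$ with image $z$ in $Z$. By
Recollection~\ref{rec:stalks}, we must show that the top map in
\[
\begin{tikzcd}
(f^*g_*F)_x \arrow[r] \arrow[d] & (\gbar_*\fbar^*F)_x \arrow[d] \\
(f^*g_*G)_x \arrow[r,"\sim"] & (\gbar_*\fbar^*G)_x
\end{tikzcd}
\]
is an equivalence. As the bottom map is an equivalence, it is enough to compare
the vertical fibers over one point in each component of
\[
(f^*g_*G)_x=\colim_U G(Y_U).
\]
Here $U$ runs over the affine étale neighborhoods of $z$, so we may take the
point to be the germ of a section $s\in G(Y_U)$. The point $x$ lifts to $X_U$,
and the diagram can be computed in the square over $U$. The functors
$(f^*g_*-)_x$ and $(\gbar_*\fbar^*-)_x$ on sheaves on $Y_U$ preserve finite
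limits. Hence the map on vertical fibers is the stalk of $\Ex_{F_s}$ at $x$,
which is an equivalence by assumption.
\end{proof}

\subsection{The Godement sheaf of a gerbe}\label{subsec:godement}

Fix a $\Sigma$-number $N$.

\begin{definition}
A group is \emph{$N$-bounded} if, for each $r\geq1$, every subgroup generated
by $r$ elements has order dividing $N^r$. A sheaf is \emph{$N$-bounded} if it
is truncated and the groups $\pi_i$ of its stalks are $N$-bounded, for all
$i\geq1$ and all base points.
\end{definition}

A finite group of order dividing $N$ is $N$-bounded. An abelian group is
$N$-bounded exactly when it is killed by $N$. Every sheaf of sets is
$N$-bounded, and so is every truncation of an $N$-bounded sheaf.

\begin{lemma}\label{lem:products}
Any product of $N$-bounded groups is ind-$\Sigma$.
\end{lemma}

\begin{proof}
Consider a homomorphism from a free group $\Phi$ of finite rank $r$ to the
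product. The kernel of each component has index dividing $N^r$, and $\Phi$ has
only finitely many such subgroups. So the image embeds in a finite product of
groups of order dividing $N^r$.
\end{proof}

\begin{notation}
Choose one geometric point $y\to Y$ over each point of $Y$. The \emph{Godement
sheaf} of a sheaf $F$ on $Y$ is $G=\prod_y y_*y^*F$. The units of the
adjunctions define a map $u\colon F\to G$.
\end{notation}

As in the introduction, an $n$-gerbe is a truncated sheaf $F$ each of whose
stalks is of the form $\K(H,n)$.

\begin{proposition}[dimension shifting]\label{prop:shift}
Fix a square satisfying classical $\Sigma$-basechange. Let $n\geq1$, let $F$ be
an $N$-bounded $n$-gerbe on $Y$, and let $u\colon F\to G$ be the map to its
Godement sheaf. Then:
\begin{enumerate}
\item[(1)] The sheaf $G$ is $n$-truncated and satisfies basechange.
\item[(2)] Every fiber of $u$ is $(n-1)$-truncated and $N$-bounded.
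\end{enumerate}
\end{proposition}

\begin{proof}
Choose equivalences $F_y\simeq\K(H_y,n)$. Their base points make $G$ a pointed
sheaf. For $V$ étale over $Y$, let $V(y)$ be the set of lifts of $y$ to $V$.
Then
\begin{equation}\label{eq:sections}
G(V)\simeq\prod_y\K(H_y,n)^{V(y)}\simeq\K(A(V),n),
\qquad\text{where } A(V)=\prod_yH_y^{V(y)} .
\end{equation}
Thus $G\simeq\K(A,n)$. By Lemma~\ref{lem:products} the groups $A(V)$ are
ind-$\Sigma$, and hence so are the stalks of $A$. If $n\geq2$, then $A$ is
abelian and killed by $N$, because each $H_y$ is.

For (1), formula \eqref{eq:sections} shows that every space of sections of
$g_*G$ is $(n-1)$-connected. By Recollection~\ref{rec:EM}, $\R^jg_*A$ is
trivial for $1\leq j\leq n$. Then $\R^j\gbar_*\fbar^*A$ is trivial in the same
range, by Definition~\ref{def:classical}(b) if $n=1$ and by (c) if $n\geq2$.
Consequently each stalk of $\Ex_G$ is a pointed map between $n$-truncated,
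$(n-1)$-connected spaces. It remains to check that $\Omega^n\Ex_G$ is an
equivalence. By left exactness this map is $\Ex_A$, which is an isomorphism by
Definition~\ref{def:classical}(a).

For (2), the projection and the counit give a map
\[
y^*G\longrightarrow y^*y_*y^*F\longrightarrow y^*F ,
\]
which is a retraction of $u_y$ by the triangle identity. Hence
$u_y\colon\K(H_y,n)\to\K(A_y,n)$ is injective on $\pi_n$. If $n=1$, its
homotopy fibers are equivalent to the set of cosets $A_y/H_y$. If $n\geq2$,
they are equivalent to $\K(A_y/H_y,n-1)$, and the abelian group $A_y/H_y$ is
killed by $N$. The fibers of $u$ are truncated sheaves with these stalks, so
Recollection~\ref{rec:stalks} gives the claim.
\end{proof}

\subsection{The basechange theorems}\label{subsec:induction}

\begin{theorem}\label{thm:criterion}
If a square satisfies classical $\Sigma$-basechange, then every
$\Sigma$-torsion sheaf on $Y$ satisfies basechange.
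\end{theorem}

\begin{proof}
Fix a $\Sigma$-number $N$. We first show that $n$-truncated $N$-bounded sheaves
satisfy basechange. We induct on $n$, for all squares satisfying classical
$\Sigma$-basechange at once. The case $n=0$ is
Definition~\ref{def:classical}(a).

Let $n\geq1$. If $F$ is an $N$-bounded $n$-gerbe, then its Godement sheaf and
the fibers of $u$ satisfy basechange, by Proposition~\ref{prop:shift} and the
inductive hypothesis. By Lemma~\ref{lem:fibers}, so does $F$. Now let $F$ be
any $n$-truncated $N$-bounded sheaf, and consider $F\to\tau_{\leq n-1}F$. The
target satisfies basechange by the inductive hypothesis. The fibers have stalks
of the form $\K(\pi_n(F_y,a),n)$ with $a\in F_y$, so they are $N$-bounded
$n$-gerbes, which we have just treated. Lemma~\ref{lem:fibers} completes the
induction.

Finally, let $F$ be $\Sigma$-torsion. Choose $n\geq0$ such that $F$ is
$n$-truncated, and write $F$ as a filtered colimit of $\Sigma$-torsion
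constructible sheaves $F_\alpha$. Then
$F\simeq\colim_\alpha\tau_{\leq n}F_\alpha$. Up to isomorphism, only finitely
many groups occur as homotopy groups of stalks of $F_\alpha$. The product
$N_\alpha$ of their orders is a $\Sigma$-number, and $\tau_{\leq n}F_\alpha$ is
$N_\alpha$-bounded, so it satisfies basechange. By
Recollection~\ref{rec:colimits}, $\Ex_F$ is the colimit of the equivalences
$\Ex_{\tau_{\leq n}F_\alpha}$.
\end{proof}

\begin{corollary}[nonabelian smooth basechange]\label{cor:smooth}
Suppose that the square \eqref{sq:main} is cartesian, $f$ is prosmooth, and
$\Sigma$ consists of the primes invertible on $Z$. Then $\Ex_F$ is an
equivalence for every $\Sigma$-torsion sheaf $F$ on $Y$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:classical}(1) supplies the hypothesis of
Theorem~\ref{thm:criterion}.
\end{proof}

We also obtain the proper basechange theorem of Chough
\cite[Theorem 1.2]{Chough}, in the form given in \cite[\S2.4]{HHW}.

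\begin{corollary}[nonabelian proper basechange]
Suppose that the square \eqref{sq:main} is cartesian, $g$ is proper, and
$\Sigma$ is the set of all primes. Then $\Ex_F$ is an equivalence for every
$\Sigma$-torsion sheaf $F$ on $Y$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:classical}(2) supplies the hypothesis of
Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}[comparison of inputs]
The proof in \cite{HHW} takes as input condition (c) of
Definition~\ref{def:classical} and Giraud's theorem for all ind-$\Sigma$
stacks. Conditions (a) and (b) are the special cases of Giraud's theorem that
concern sheaves of sets and stacks of torsors, and they were proved earlier, in
SGA~4. Here the case of an arbitrary $1$-truncated $\Sigma$-torsion sheaf is
the step $n=1$ of the induction.
\end{remark}

\begin{thebibliography}{SGA 4}

\bibitem[HTT]{HTT}
J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170,
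Princeton University Press, 2009.

\bibitem[SAG]{SAG}
J. Lurie, \emph{Spectral algebraic geometry}, book manuscript, 2018.

\bibitem[SGA 4]{SGA4}
M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Théorie des topos et
cohomologie étale des schémas}, Lecture Notes in Mathematics 269, 270, 305,
Springer, 1972--1973.

\bibitem{Chough}
C.-Y. Chough, \emph{Proper base change for étale sheaves of spaces},
J. Eur. Math. Soc. 24 (2022), 3679--3702.

\bibitem{Giraud}
J. Giraud, \emph{Cohomologie non abélienne}, Grundlehren der mathematischen
Wissenschaften 179, Springer, 1971.

\bibitem{Godement}
R. Godement, \emph{Topologie algébrique et théorie des faisceaux}, Hermann,
1958.

\bibitem{HHW}
P. J. Haine, T. Holzschuh, and S. Wolf, \emph{Nonabelian basechange theorems \&
étale homotopy theory}, arXiv:2304.00938.

\bibitem{HSS}
T. Holzschuh, A. Schmidt, and J. Stix, \emph{Quasifibrations in étale homotopy
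theory}, arXiv:2611.32721.

\bibitem{LM}
Y. Laszlo and A. Moreau, \emph{Rigidité}, Exposé XX in \emph{Travaux de Gabber
sur l'uniformisation locale et la cohomologie étale des schémas
quasi-excellents}, Astérisque 363--364 (2014), 491--528.

\end{thebibliography}

\end{document}
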